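# The finite basis problem for power semirings of finite semigroups with central idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the finite semigroups with central idempotents whose full power semiring is finitely based, and show that the characterization is decidable. This extends the known classifications for nilpotent semigroups and for groups to a class containing all finite commutative semigroups and all finite semigroups with one idempotent. We also give explicit classifications for finite inverse semigroups and finite monoids, and answer two questions of Wang, Yin and Wang.

## 1. Introduction

The *full power semiring* $\mathcal P(S)$ consists of all subsets of a semigroup $S$, including the empty set, under union and setwise product. The signature is $(+,\cdot)$. The problem of determining the finite $S$ for which $\mathcal P(S)$ is finitely based goes back to Dolinka [D]; see also [JRZ, Problem 7.2] and [YRG, Problem 1.1]. The strongest previous results are these.

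* For a finite group $G$, $\mathcal P(G)$ is finitely based if and only if $|G|\le2$ (Shao and Gao [SG], after Gusev and Volkov [GV]).
* For a finite non-Clifford inverse semigroup $S$, $\mathcal P(S)$ is nonfinitely based (Dolinka, Gusev and Volkov [DGV, Theorem 1.1]).
* A finite additively idempotent semiring is nonfinitely based if its variety contains $S_7$ (Wang, Yin and Wang [WYW2, Theorem 1.1]). Here $S_7=\{1,s,\infty\}$ has identity $1$ and zero $\infty=s^2$, and any two distinct elements sum to $\infty$.
* For a nontrivial finite nilpotent $S$, $\mathcal P(S)$ is finitely based if and only if the relational structure of nonzero products has finite duality (Wang, Yin and Wang [WYW1, Theorem 1.1]). That paper also has partial results on nilpotent extensions of $C_2$.

Our first condition is

**(I)** $ab\in\{a,b,e\}$ for every idempotent $e$ and all $a,b\in eSe$.

Conditions (II)–(IV) are stated in Section 3. For nilpotent semigroups they reduce to finite duality.

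**Theorem 1.** *Let $S$ be a finite semigroup with central idempotents. Then $\mathcal P(S)$ is finitely based if and only if (I)–(IV) hold. This can be decided from the multiplication table of $S$.*

**Theorem 2.** *(a) For a finite inverse semigroup $S$, $\mathcal P(S)$ is finitely based if and only if $S$ is a Clifford semigroup satisfying (I).*

*(b) For a finite monoid $S$, $\mathcal P(S)$ is finitely based if and only if $ab\in\{a,b,1\}$ for all $a,b\in S$.*

**Theorem 3.** *Let $N\ne\{0\}$ be a finite nilpotent semigroup of index $d$. Then $\mathcal P(N\times C_2)$ is finitely based if and only if $a^{d-1}\neq0$ for some $a\in N$.*

The sufficiency in Theorem 3, and its commutative case, are in [WYW1]. The general case gives negative answers to the two specific questions at the end of that paper (see Section 8). The problem for arbitrary finite semigroups remains open.

We take from [WYW1] the division into long and short words, phases, and the use of an auxiliary letter of phase one. The result of [WYW2] is used only for the necessity of (I).

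## 2. Entailment and valuations

Words are nonempty. The *support* of a word is its set of letters, and its *parity* is its vector of letter multiplicities modulo 2. For $b\in\mathbb F_2^V$, let $w\cdot b$ be the scalar product of $b$ with the parity of $w$.

Write $Q\models w$, and say that $Q$ *entails* $w$, if $w(A)\subseteq\bigcup_{q\in Q}q(A)$ for every assignment $A$ of subsets of $S$ to the letters. For finite $Q$ this is the identity $w+\sum Q\approx\sum Q$. Every identity of $\mathcal P(S)$ is equivalent to finitely many entailments. Assigning $\varnothing$ shows that premises with a letter outside the support of $w$ can be discarded [SG, Lemma 2.2]. We use this without comment.

**Lemma 4.** *If a finite semigroup $S$ fails (I), then $\mathcal P(S)$ is nonfinitely based.*

*Proof.* Let $a,b\in eSe$ with $ab\notin\{a,b,e\}$, so that $a\ne e$. In $\mathcal P(S)^2$ put $\alpha^0=(\{e\},\{e\})$ and $\alpha=(\{a\},\{e,a,b\})$. Then $\alpha^j\le\alpha^0$ only for $j=0$, and $\alpha^j\le\alpha$ only for $j=1$. Hence $\sum_{j\in J}\alpha^j\mapsto\sum_{j\in J}s^j$, for finite nonempty $J$, is a well-defined homomorphism from a subsemiring onto $S_7$. Apply [WYW2]. ∎

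Until Section 8, $S$ is finite, has central idempotents, and satisfies (I).

For an idempotent $e$, condition (I) shows that the idempotents of $eS$ form a chain. Every other element of $eS$ has square $e$, and there is at most one such element. Thus the ideal $M=\bigcup_e eS$ is a union of groups of order at most two, and groups of order two occur only at maximal idempotents. Let $r$ be the number of groups of order two.

Every sufficiently long product in a finite semigroup is a multiple of an idempotent. Fix $d\ge2$ with $S^d\subseteq M$; for example, $d=|S|+1$. A word is *long* if its length is at least $d$, and *short* otherwise.

Let $s^\omega$ be the idempotent power of $s$. The *phase* of $s$ is $0$ if $s^{\omega+1}=s^\omega$, and $1$ otherwise.

If $h=s_1\cdots s_k\in M$, then $h^\omega$ is the meet of the $s_i^\omega$. Indeed, for an idempotent $f$, the element $fh=\prod fs_i$ is a unit of $fS$ exactly when every $fs_i$ is. If $h^\omega$ is maximal, the phase of $h$ is the sum of the phases of the $s_i$.

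A *valuation* on an alphabet $V$ is a pair $(h,A)$, where $h\in M$ and each $A(x)$ is a nonempty subset of $S_h=\{s:s^\omega\ge h^\omega\}$. It *satisfies* $u$ if $h\notin u(A)$. It is a *model* of $Q$ if it satisfies every word of $Q$. There are two kinds of valuation.

* **Branch valuations:** $h^\omega$ is not maximal, so $h$ is idempotent. The *branches* are the pairwise disjoint sets $S_f$, where $f$ covers $h$. A set $U$ of letters is *aligned* if $\bigcup_{x\in U}A(x)$ lies in one branch.
* **Phase valuations:** $h^\omega$ is maximal. The *type* is $t=1$ if $h$ is idempotent, and $t=0$ otherwise. A letter $x$ is *loose* if $A(x)$ contains elements of both phases. The other letters have a *phase vector* $b$.

**Lemma 5.** *Let $w$ be long.*

1. *A branch valuation satisfies $w$ if and only if the support of $w$ is aligned.*
2. *A valuation of type $t$ satisfies $w$ if and only if $w$ has no loose letter and $w\cdot b=t$.*
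3. *If $Q$ uses only letters of $w$, then $Q\models w$ if and only if every model of $Q$ satisfies $w$.*

*Proof.* A long product of elements of $S_h$ differs from $h$ exactly when its factors lie in one branch, or respectively when their phases sum to $t$. The factors at the (at least two) positions of $w$ are chosen independently. This gives (1) and (2).

For (3), let $h\in w(A)$ lie in no $q(A)$. Then $h\in M$, and replacing each $A(x)$ by $A(x)\cap S_h$ gives a model of $Q$ violating $w$. The converse is immediate. ∎

In particular, long words with the same support and parity are equal in $\mathcal P(S)$. These equalities follow from the $d$-variable identities
$$x_1\cdots x_d\approx x_{\sigma(1)}\cdots x_{\sigma(d)}\quad(\sigma\text{ a permutation}),\qquad x_1\cdots x_d\approx x_1^3x_2\cdots x_d.\tag{1}$$

## 3. The criterion

An *instance* is a set $H$ of short words over a specified finite alphabet $V$. For $U\subseteq V$, the subinstance $H[U]$ consists of the words of $H$ over $U$.

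For $h$ in a group of order two, let $\mathrm{Sol}_h(H)\subseteq\mathbb F_2^V$ be the set of phase vectors of models $(h,A)$ of $H$ without loose letters. Let $\Sigma_t(H)$ be the union of these sets over $h$ of type $t$. Let $D(H)$ be the span of all $a+a'$ with $a,a'$ in the same set $\mathrm{Sol}_h(H)$ of type 1. For $h$ of type 0, the constant value $\{h^\omega\}$ shows that $0\in\mathrm{Sol}_h(H)$.

**(II)** For every instance $H$:

* (a) $\Sigma_0(H)+\Sigma_t(H)\subseteq\Sigma_t(H)$ for $t=0,1$;
* (b) $D(H)+\Sigma_1(H)\subseteq\Sigma_1(H)$.

**(III)** There is $n$ such that, whenever $b\notin\Sigma_t(H)$, some $U$ with $|U|\le n$ has $b|_U\notin\Sigma_t(H[U])$.

Both conditions hold trivially if $r=0$. Under (IIb), $\Sigma_1(H)$ is a union of at most $r$ cosets of $D(H)$.

A *labelled instance* is an instance with disjoint nonempty *classes* $C_1,\dots,C_k\subseteq V$, where $k\ge0$. Letters in classes are *marked*. Each class is either *dead*, or carries a list of $r$ vectors from $\Sigma_1(H[C_j])$, with repetitions allowed. If $r=0$, all classes are dead. Let $B_j$ be the affine hull of the list, with $B_j=\varnothing$ for a dead class. Subinstances are formed by restricting all these data to a set of letters. Informally, classes and lists record the long words already derived.

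A *witness* is any of the following:

* a branch model of $H$ in which every class is aligned but $V$ is not;
* a model of type 0 with a loose letter and no loose marked letter;
* a model of type 1 with a loose letter and no loose marked letter, whose phase vector on each $C_j$ lies in $B_j$;
* only when $k=0$, an *odd witness*: an odd number of type 1 models without loose letters whose phase vectors sum to zero. These models may belong to trivial groups.

A labelled instance is *sealed* if it has no witness and $V$ is not a single class. It is *minimal sealed* if, in addition, no proper subinstance is sealed. A sealed instance is *tight* if it still has no witness when each $B_j$ is replaced by $B_j+D(H[C_j])$. The empty instance is not sealed.

**(IV)** Up to renaming letters there are finitely many minimal sealed instances, and all of them are tight.

Suppose that $S$ is nilpotent. Then the only witnesses are odd ones, so a minimal sealed instance with a marked letter has two letters. An instance without classes is sealed exactly when its words cannot all be made nonzero. Thus (IV) is finite duality, and Theorem 1 contains [WYW1, Theorem 1.1].

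**Lemma 6.** *Assume (II).*

1. *Suppose that $x$ is loose in a type $t$ model of $H$, and let $c\in\Sigma_t(H)$. Then $H$ has a type $t$ model in which only $x$ is loose and the other phases are given by $c$.*
2. *A sealed instance without classes entails a long word with support $V$.*

*Proof.* (1) Form $H'$ by substituting $x+x'$ for $x$ and expanding. The given model yields $a,a'\in\mathrm{Sol}_h(H')$ that differ only at $x'$. Extend $c$ by $c(x')=c(x)$. Then $c\in\Sigma_t(H')$, so $a+a'+c\in\Sigma_t(H')$ by (II). In a corresponding model, give $x$ the union of the values of $x$ and $x'$.

(2) Let $P$ be the set of phase vectors of type 1 models. Since there is no odd witness, some linear form $\lambda$ equals 1 on $P$. Take $\lambda=0$ if $P=\varnothing$. If $P\neq\varnothing$, then $0\notin P$, so $P=\Sigma_1(H)$, and $\lambda$ vanishes on $\Sigma_0(H)$ by (IIa). By Lemma 5, $H$ entails a long word with support $V$ and parity $\lambda$. ∎

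## 4. Finite bases and locality

Let $V$ be finite. A set $Z\subseteq V^+$ is *$\ell$-closed* if it contains every word over $V$ entailed by at most $\ell$ of its members. It is *closed* if it contains every word over $V$ that it entails. There are only finitely many assignments on $V$, so each entailment needs only finitely many premises.

**Lemma 7.** *$\mathcal P(S)$ is finitely based if and only if, for some $\ell$, every $\ell$-closed set over every finite alphabet is closed.*

*Proof.* Take a finite basis of entailments $Q_i\models w_i$, with $Q_i$ using only letters of $w_i$. Put $\ell=\max_i\sum_{q\in Q_i}|w_i|^{|q|}$, and let $Z$ be $\ell$-closed. Define a congruence on $\mathcal P(V^+)$ by
$$X\equiv Y\iff \text{for all }u,v\in V^*\ \ (uXv\subseteq Z\Leftrightarrow uYv\subseteq Z).$$

Suppose that $uQ_i(A)v\subseteq Z$ and $f\in uw_i(A)v$. Choose subsets $A'(x)\subseteq A(x)$ of size at most $|w_i|$ with $f\in uw_i(A')v$. The set $uQ_i(A')v$ has at most $\ell$ words and entails $f$, so $f\in Z$. Thus the quotient satisfies the basis, and hence all identities of $\mathcal P(S)$. Evaluating each letter $x$ at $\{x\}$ shows that $Z$ is closed.

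Conversely, consider an entailment with at most $\ell$ premises. At most $(\ell+1)d$ letters occur in its short words. Group the other letters according to whether their multiplicity in each long word is zero, odd, or positive and even. Split each group into at most two groups of odd size.

Identifying the letters within each group gives a valid entailment in boundedly many variables. Substituting back the product of each group recovers the original modulo (1). By Birkhoff's theorem, the identities of a finite algebra in a bounded number of variables are finitely based [BS, §V.4]. So finitely many valid identities imply all entailments with at most $\ell$ premises. The words derivable from a set $Q$ by these identities form an $\ell$-closed set. This set is closed, so the identities form a basis. ∎

**Lemma 8.** *Suppose that $\mathcal P(S)$ is finitely based. There is $n$ with the following property. Let $H$ be an instance and $E$ a set of long words, both over $V$. If $E$ contains every long word over $V$ entailed by some $H[U]\cup E$ with $|U|\le n$, then $E$ contains every long word over $V$ entailed by $H\cup E$.*

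*Proof.* Take $n=\ell d$. Let $Z$ consist of $E$ and all short words over $V$ entailed by $H\cup E$. Such a short word is already entailed by $H[U]\cup E$, where $U$ is its support. Hence any $\ell$ members of $Z$ are entailed by one set $H[U]\cup E$ with $|U|\le n$. Therefore $Z$ is $\ell$-closed, and so closed. ∎

## 5. Necessity

Assume that $\mathcal P(S)$ is finitely based, and take $n$ from Lemma 8.

### Conditions (II) and (III)

We may assume $r\ge1$. Call $(b,t)\in\mathbb F_2^V\times\mathbb F_2$ a *solution on $U$* if $b|_U\in\Sigma_t(H[U])$.

**Lemma 9.** *If a subspace $K\le\mathbb F_2^V\times\mathbb F_2$ is spanned by its solutions on $U$ whenever $|U|\le n$, then it is spanned by its solutions on $V$.*

*Proof.* Add a letter $z$, and regard $(b,t)$ as the phase vector giving $z$ phase $t$. Let $E$ consist of the long words $u$ with $u\cdot(b,t)=t$ throughout $K$. Every solution on $U$ in $K$ is the phase vector of a type $t$ model of $H[U]\cup E$. Hence $E$ satisfies the hypothesis of Lemma 8.

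The set $E$ contains $z^{2d+1}\prod_{x\in V}x^2$. In a branch model of $H\cup E$, all letters are therefore aligned. In a phase model, no letter is loose and the phase of $z$ equals the type. The remaining words of $E$ force its phase vector into $K$.

Let $\lambda$ be a linear form vanishing on the solutions on $V$ in $K$. Choose a long word $v$ of full support with $v\cdot(b,t)=\lambda(b,t)+t$ identically. By the preceding paragraph, $H\cup E\models v$. Thus $v\in E$, and $\lambda$ vanishes on $K$. ∎

Applying Lemma 9 to the span of a single vector gives (III).

For (II), suppose that $a,a+\delta\in\mathrm{Sol}_h(H)$ with $h$ of type $s$, that $c\in\Sigma_t(H)$, and that $c+\delta\notin\Sigma_t(H)$. A failure of (IIa) gives such data with $(a,s)=(0,0)$. A failure of (IIb) gives them with $s=t=1$.

Take $n+1$ disjoint copies of $H$. Let $\bar a,\bar c$ repeat $a,c$ on every copy. Let $\delta_I$ equal $\delta$ on the copies in $I$ and zero elsewhere. Put
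$$K'=\operatorname{span}\{(\bar a+\delta_I,s):|I|\text{ even}\},\qquad \kappa_i=(\bar c+\delta_{\{i\}},t).$$
The generators of $K'$ are solutions on the whole alphabet. The coset $K'+\kappa_i$ does not depend on $i$, and $\kappa_i$ is a solution on every $U$ missing copy $i$. By Lemma 9, applied to $K'\cup(K'+\kappa_1)$, this coset contains a solution on the whole alphabet.

If $(a,s)=(0,0)$, the coset consists of the vectors $(\bar c+\delta_I,t)$ with $|I|$ odd. None is a solution, which proves (IIa).

If $s=t=1$, the coset consists of those vectors and the vectors $(\bar a+\bar c+\delta_I,0)$ with $|I|$ odd. A solution of the latter form gives $a+c+\delta\in\Sigma_0(H)$. Then $c+\delta\in\Sigma_1(H)$ by (IIa), a contradiction. This proves (IIb).

### Condition (IV)

Suppose that a minimal sealed instance $H$ has more than $n+3$ letters or is not tight. Put $D_j=D(H[C_j])$. Then every subinstance with at most $n+3$ letters that is not contained in a class has a *relaxed witness*: a witness with respect to the restrictions of the sets $B_j+D_j$. We shall contradict Lemma 8.

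Take an odd $m>n+3$. Let $H^*$ consist of $m$ disjoint copies of $H$, with a new letter $z_j$ for each class. Write $V^*$ for its alphabet in this proof. Let $C_j^*$ consist of $z_j$ and all copies of $C_j$. Define the affine set
$$B_j^*=\Big\{(c_1,\dots,c_m,1):\ c_1\equiv\dots\equiv c_m \pmod {D_j},\ \ \sum_i c_i\in B_j\Big\}\subseteq\mathbb F_2^{C_j^*}.$$

Let $E$ consist of the long words $u$ over some $C_j^*$ that satisfy $u\cdot c=1$ for all $c\in B_j^*$. It contains $z_j\prod_{x\in C_j^*}x^{2d}$ for each $j$. By Lemma 5:

* the branch models of $E$ are those in which every $C_j^*$ is aligned;
* phase models of $E$ have no loose marked letters;
* subject to that, a type 1 valuation models $E$ exactly when its phases on each $C_j^*$ lie in $B_j^*$.

**Claim 1.** *$H^*\cup E$ entails a long word outside $E$.*

If there are no classes, then $E$ is empty and Lemma 6(2) applies. Otherwise take $w=z_1\prod_{x\in V^*}x^{2d}$. It is not in $E$, because $V$ is not a class.

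Consider a model of $H^*\cup E$. In a branch model each copy of $V$ is aligned, because $H$ is sealed. All copies meet $C_1^*$, so $V^*$ is aligned. A type 0 model has no loose letter, again because $H$ is sealed.

Suppose that a type 1 model has a loose letter. Shrinking its values to singletons gives vectors $c_1,\dots,c_m$ in one set $\mathrm{Sol}_h(H)$. Their sum lies in $\Sigma_1(H)$ by (IIb), and its restriction to each $C_j$ lies in $B_j$. Lemma 6(1) now gives a witness for $H$, which is impossible. So every model satisfies $w$.

**Claim 2.** *If $H^*[U]\cup E\models v$, where $v$ is a long word over $V^*$ and $|U|\le n$, then $v\in E$.*

Let $W$ be the support of $v$. We may assume that $U\subseteq W$ and that $U$ contains no $z_j$.

First let $W\subseteq C_j^*$. If the class is dead, then $v\in E$. Otherwise $B_j^*$ is affinely spanned by the vectors
$$(b+\delta_1,\dots,b+\delta_m,1),\qquad b\text{ in the list of }C_j,\quad\delta_i\in D_j,\quad\sum_i\delta_i=0.$$
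Now $(b,\dots,b,1)\in\Sigma_1(H^*[C_j^*])$, and an element of $D_j$ placed on a single copy lies in $D(H^*[C_j^*])$. By (IIb), the displayed vectors come from type 1 models of all premises over $C_j^*$. Hence $v\cdot c=1$ on $B_j^*$, and $v\in E$.

Now suppose that $W$ lies in no class. Let $W^+$ be the union of $W$ and the classes it meets. Add to $U$ at most three letters of $W^+$, other than the $z_j$, so that:

* $U$ is nonempty and lies in no class;
* $U$ meets a class if $W$ does;
* $U$ meets a dead class if $W$ does.

The projection of $U$ to $V$ has a relaxed witness. Pull it back to $H^*[U]$ and extend it to $W^+$ as follows.

* *Branch witness.* Extend it so that each class in $W^+$ is aligned. Since $U$ is not aligned, neither is $W$.
* *Type 0.* By Lemma 6(1), we may assume that one unmarked letter is loose and all others have phase 0. Extend by phase 0. The loose letter lies in $W$.
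* *Type 1.* No class in $W^+$ is dead. For each such class choose $c\in B_j+D_j$ agreeing with the witness, and $b\in B_j$ congruent to $c$. Use phases $b$ on one copy disjoint from $U$, phases $c$ on the other copies, and phase 1 on $z_j$. Since $m$ is odd, this vector lies in $B_j^*$. A loose letter again lies in $W$.
* *Odd witness.* Here $W$ has no marked letters. Extend each model by phase 0. The phase vectors still sum to zero, so one of the models violates $v$.

In every case we obtain a valuation satisfying all premises over $W^+$ and violating $v$. So this case cannot occur.

Claims 1 and 2 contradict Lemma 8. Hence (IV) holds.

## 6. Sufficiency

Assume (II)–(IV). Let $n\ge1$ be a bound for (III) and for the sizes of minimal sealed instances. Each inference below has a number of premises bounded in terms of $S$. Let $\ell$ exceed these bounds.

Let $Z$ be $\ell$-closed and $Z\models w$. By Lemma 7 it suffices to prove $w\in Z$. We may assume that the alphabet $V$ is the support of $w$. If $w$ is short, there are boundedly many words over $V$ modulo (1), so $w\in Z$.

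Suppose that $w$ is long. Let $H$ and $E$ be the short and long words of $Z$.

**Step 1: classes.** Let $C_1,\dots,C_k$ be the connected components of the hypergraph formed by the supports of words in $E$. Letters in no such word remain unmarked. By Lemma 5, for long words we have

* $\{u,v\}\models uv^2$ if the supports meet;
* $\{u,v,v'\}\models uvv'$ if the supports coincide.

It follows that the parities of the words of $E$ over $C_j$ form a nonempty affine space $\Lambda_j$. Moreover, $E$ contains every long word with support $C_j$ and parity in $\Lambda_j$. Put
$$K_j=\{(b,t):\lambda\cdot b=t\text{ for all }\lambda\in\Lambda_j\},\qquad K_j^1=\{b:(b,1)\in K_j\}.$$
By linear duality, $\lambda\in\Lambda_j$ exactly when $\lambda\cdot b=t$ throughout $K_j$.

Each linear form vanishing on $K_j$ is a sum of one or two forms $\lambda\cdot b+t$ with $\lambda\in\Lambda_j$. So, for every $U$, there is a nonempty set $E_j(U)\subseteq E$ of at most $2|U|+2$ words with support $C_j$ and the following property: in each phase model of $E_j(U)$, the pair $(b|_{U\cap C_j},t)$ is the projection of a vector of $K_j$.

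**Step 2: if $r\ge1$, then $K_j$ is spanned by its solutions on $C_j$.** Solutions are defined as in Section 5.

First let $U\subseteq C_j$ with $|U|\le2^rn$. Let $\varphi$ be a linear form in $(b|_U,t)$ vanishing on the solutions on $U$ in $K_j$. Fix $u\in E_j(U)$. Choose $\varepsilon\in\mathbb F_2$ and a long word $v$ with support $C_j$ such that, identically,
$$v\cdot b+t=\varphi(b|_U,t)+\varepsilon(u\cdot b+t).$$
Then $H[U]\cup E_j(U)\models v$. Hence $v\in E$, and $\varphi$ vanishes on $K_j$. The kernel of the projection to $(b|_U,t)$ consists of solutions on $U$. Therefore the solutions on $U$ span $K_j$.

If $K_j^1=\varnothing$, these solutions form a subspace by (IIa), so they are all of $K_j$. By (III), every vector of $K_j$ is then a solution on $C_j$.

Otherwise put $X_U=\{b\in K_j^1:b|_U\in\Sigma_1(H[U])\}$. For $|U|\le2^rn$, what we have proved and (IIa) show that $X_U$ affinely spans $K_j^1$. By (IIb), $X_U$ is a union of at most $r$ fibres of the affine map
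$$K_j^1\longrightarrow\mathbb F_2^U/D(H[U]).$$
The image of this map therefore has dimension less than $r$. So $|X_U|/|K_j^1|$ is a positive multiple of $2^{-r}$.

Start with $U=\varnothing$. Whenever $X_U\ne X_{C_j}$, condition (III) lets us shrink $X_U$ by adding at most $n$ letters to $U$. After fewer than $2^r$ steps we reach $X_U=X_{C_j}$. Thus $X_{C_j}$ affinely spans $K_j^1$, which completes the step.

**Step 3: labels.** Declare $C_j$ dead if $r=0$ or $K_j^1=\varnothing$. Otherwise choose its list in $X_{C_j}$ so as to represent every coset of $D(H[C_j])$ meeting $X_{C_j}$. Then
$$B_j\subseteq K_j^1\subseteq B_j+D(H[C_j]).\tag{2}$$

This labelled instance has no witness. A branch witness or a type 1 witness would model $Z$ and violate $w$. So would a type 0 witness, after Lemma 6(1) is applied with $c=0$. An odd witness would give an odd number of vectors with $w\cdot b=1$ and sum zero.

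**Step 4: $V$ is a class.** Otherwise the instance is sealed. By (IV) it has a tight subinstance on a set $U$ with $|U|\le n$. If $U$ has no marked letter, Lemma 6(2) puts a word with support $U$ into $E$, a contradiction.

So $U$ meets some classes. Let $U^+$ be the union of $U$ and these classes. Take as premises $H[U]$ and the sets $E_j(U)$ for these classes. If one of the classes is dead, the premises have no type 1 model. Also, $D(H[C_j])$ restricts into $D(H[U\cap C_j])$.

By (2) and tightness, $U^+$ is therefore aligned in every branch model of the premises, and has no loose letter in any phase model. Thus the premises entail $u\prod_{x\in U^+}x^2$, where $u$ is any long premise. This word lies in $E$, so $U$ lies in one class, a contradiction.

**Step 5.** Now $V=C_1$. If $r=0$, any long word with support $V$ entails $w$. If $r\ge1$, each solution $(b,t)$ on $V$ in $K_1$ comes from a model of $Z$, so $w\cdot b=t$. By Step 2 this equation holds throughout $K_1$. Hence the parity of $w$ lies in $\Lambda_1$, and $w\in Z$.

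This proves the equivalence in Theorem 1.

## 7. Decidability

Condition (I) is a finite check. Once (III) is verified with a known bound $n$, any failure of (II) restricts to an instance with at most $n$ letters. Tightness of a given instance is also a finite check.

It therefore suffices to decide whether a class $\mathcal K$ has finitely many minimal members, and to bound their size if so, in two cases:

* $\mathcal K$ consists of the pairs $(H,b)$ with $b\notin\Sigma_t(H)$, where $r\ge1$;
* $\mathcal K$ consists of the sealed instances, and (II) and (III) are known to hold.

We use two established results.

**Sparse incomparability** ([FV]; [K, Theorem 1]). *For every finite relational structure $G$ and all $p,q$, one can compute a finite $G'\to G$ of girth greater than $p$ such that $G'\to T$ implies $G\to T$ whenever $|T|\le q$.*

Give each constraint of a finite constraint system its own relation symbol. The result is a *lift*: it consists of copies of the variables and constraints, with at least one copy of each, and its incidence multigraph has no cycle of length at most $2p$. For any interpretation of the constraints over domains of size at most $q$, satisfiability of the lift implies satisfiability of the original.

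**Courcelle's finiteness theorem** [CE]. *Given a monadic second-order sentence and $k$, one can decide whether it has finitely many finite models of treewidth less than $k$, and bound their size if so.*

### Encoding

We encode our objects as coloured structures with *nodes* and *points*. Each point belongs to one node. There are three cases.

* For a pair $(H,b)$, the letters are nodes, coloured by $b$.
* For labelled instances, if some idempotent has two covers, the nodes are the classes and the unmarked letters. Marked letters are points of their classes.
* For labelled instances, if the idempotents form a chain, any two letters from different classes form a tight sealed subinstance. So we restrict $\mathcal K$ to instances with at most one class, and make every letter a node.

Colours record the kind of each element, whether it is marked or dead, and its list entries. A word is stored as a tuple in a relation indexed by its length and its *pattern*. The pattern records which positions hold points of the same node. Homomorphisms preserve colours, membership and these relations.

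We need four observations.

**(K1)** There is a computable finite list of finite *targets*, each equipped with disjoint *blocks*, such that "$b\notin\Sigma_t(H)$", or respectively "there is no witness", means: *every homomorphism to a target sends all nodes into one block.*

To see this, fix $h$. The target consists of coloured copies of the possible values $A(x)$ and of the possible *states* of a class. A state is a branch, a dummy symbol in type 0, or the coefficients of an affine combination of the list in type 1. Dead classes have no type 1 state. Membership requires a point's value to be aligned or non-loose as its node's state prescribes. The word relations say that the product avoids $h$. In the chain case use a separate target for each state.

For branch valuations there is one block for each branch. For phase valuations there is one block, consisting of all states and non-loose values. To forbid a kind of model altogether, use a target with no blocks. This handles $b\notin\Sigma_t(H)$. With tuples of values it also handles odd witnesses, which need at most $r+1$ models. Indeed, a model belonging to a trivial group is an odd witness by itself, and by (IIb) three other models, two with the same $h$, can be replaced by one.

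**(K2)** An instance without a witness is sealed exactly when it has an unmarked letter or a word meeting two classes. For suppose that there are several classes and neither occurs. Take distinct covers $f,f'$ of one idempotent. Giving one class the value $\{f\}$ and the others $\{f'\}$ produces a witness.

**(K3)** If $F,H\in\mathcal K$ and $F\to H$, the subinstance of $H$ on the image lies in $\mathcal K$. Models and witnesses pull back, and the property in (K2) is preserved.

**(K4)** The class $\mathcal K$ and the class of its minimal members are effectively definable in monadic second-order logic. Homomorphisms to finite targets, models, and subinstances can all be expressed by set quantifiers.

**Lemma 10.** *There is a computable function $f$ with the following property. Let $p\ge2$; for sealed instances, let $p$ also be at least the bound in (III). For every $H\in\mathcal K$ with at least two nodes there is $H'\in\mathcal K$, with at most $f(p)$ letters, whose subinstances with at most $p$ letters all have treewidth less than $2d$ and map homomorphically to $H$.*

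*Proof.* Two tuples of $H$ have the same *profile* if they satisfy the same primitive positive formulas, equality allowed, with at most $2p$ quantified variables. The number of profiles of each length is computably bounded.

*Gadgets.* Fix distinct nodes $x,y$, called *roots*. Identify nodes $z,z'$ if $(x,y,z)$ and $(x,y,z')$ have the same profile. Identify points $a,a'$ of nodes $z,z'$ if $(x,y,z,a)$ and $(x,y,z',a')$ do. Keep the relation symbols of all tuples. This gives a quotient $G_0$ of bounded size in which neither root is identified with another element.

First lift $G_0$ to $G_1$, treating points as variables and holding all nodes fixed.

Next call a *unit* either a non-root node together with all its points, or a single point of a root. Divide each word tuple into *parts*. Positions holding points of non-root nodes are grouped according to the pattern. Each position holding a non-root node or a point of a root is a part by itself.

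Lift $G_1$ to $G_2$, holding the roots fixed, treating units as variables, and giving each tuple one argument for each part. The value of a unit is an assignment of target elements to its members. In both lifts, retain colours, membership and tuples without variables, and take $q$ large enough for all targets.

Different parts of a tuple of $G_2$ lie in different units, so its recorded pattern is its actual pattern. Its letters are distinct, except possibly for roots. Applying the lifting property twice gives:

$(*)$ Every homomorphism from the *gadget* $G_2$ to a target agrees on $x,y$ with a homomorphism from $H$.

*Gluing.* Let $\theta$ be the number of profiles of nodes of $H$. Take $L$ new nodes for each profile. Arrange them on a path so that consecutive nodes have the profiles of two distinct nodes of $H$. Attach to each consecutive pair a corresponding gadget with these roots.

Now identify each non-root node of each gadget with a path node of its profile. We require the incidence multigraph between gadgets and path nodes to have no cycle of length at most $2p$. This can be achieved greedily. If gadgets have at most $s$ nodes, then at every stage at least $L/2$ path nodes of each profile have degree at most $2\theta s$. Using only such nodes keeps all degrees at most $2\theta s+1$. For a computably large $L$, one of them is at distance greater than $2p$ from the current gadget.

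Call the result $H'$. There are boundedly many possible quotients $G_0$ and all constructions are effective, so its size is computably bounded.

*Small subinstances.* Let $F$ be a subinstance of $H'$ with at most $p$ letters. It has at most $p$ nodes and $2p$ elements. For each gadget, form the following bags from its elements and tuples in $F$:

* an empty bag;
* a bag for each non-root node;
* a bag for each point, containing also its node;
* a bag for each part and for each tuple, containing its letters and their nodes.

Copies of one tuple of $G_1$ that use the same part in the same unit share a part bag. Add the gadget's roots lying in $F$ to all these bags.

Join each tuple bag to its part bags, and each part bag to the bags of its letters. The first lift excludes cycles within a unit. For the unit of a non-root node, join its other components to its node bag. The second lift excludes cycles through several units. Join the resulting components to the empty bag.

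Finally, for each node $z$ of $F$, join a new bag $\{z\}$ to one bag containing $z$ in each gadget containing $z$. The gluing condition again excludes cycles. Joining the remaining components arbitrarily gives a tree decomposition with bags of size at most $2d$.

Each bag has a map to $H$. Send its roots to $x,y$. Send node and point bags to representatives of their profiles. For tuple and part bags, use a fixed preimage in $H$ of the underlying tuple of $G_0$. Every relation tuple of $F$ is preserved by the map of some bag; assign it to that bag. The maps of adjacent bags give their intersection the same profile.

Root the tree. We show by induction from the leaves that the map of each bag extends to a homomorphism on the structure assigned to its subtree. The structure below a child is described by a primitive positive formula with at most $2p$ quantified variables, whose free variables are the intersection with the parent. By induction this formula holds under the child's map. By equality of profiles it holds under the parent's map. Hence $F\to H$.

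*Membership in $\mathcal K$.* By $(*)$, every homomorphism from $H'$ to a target sends consecutive path nodes into one block. It therefore sends all nodes into one block, as (K1) requires. The same colours and patterns occur in $H'$ as in $H$, which gives the condition in (K2). Finally, each list vector of a class of $H'$ belongs to the corresponding set $\Sigma_1$. This holds on every $p$ letters by pulling back from $H$, and then on the whole class by (III). ∎

### The algorithm

Using (K4), decide whether $\mathcal K$ has finitely many minimal members of treewidth less than $2d$. If not, answer no. Otherwise let $p$ bound their size and be large enough for Lemma 10. Perform the finite test:

> Does every member of $\mathcal K$ with at most $f(p)$ letters contain a member with at most $p$ letters?

Suppose that the test succeeds, and let $H\in\mathcal K$. If $H$ has one node, it has one letter. Otherwise the structure $H'$ of Lemma 10 contains a member with at most $p$ letters. This member maps to $H$, so by (K3) $H$ contains one as well. Hence all minimal members have at most $p$ letters.

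Conversely, suppose that all minimal members have at most $p'$ letters, where $p'\ge p$. Apply Lemma 10 with $p'$ to any $H\in\mathcal K$ with at least two nodes. A minimal member inside $H'$ has treewidth less than $2d$, so it has at most $p$ letters. It maps to $H$. By (K3), the test succeeds.

This completes the proof of Theorem 1. ∎

## 8. Explicit classifications

**Proof of Theorem 3.** Sufficiency is proved in [WYW1]. For $S=N\times C_2$ we have $r=1$. Moreover, $b\in\Sigma_t(H)$ exactly when the words $q\in H$ with $q\cdot b\ne t$ can simultaneously be made nonzero in $N$.

Suppose that $a^{d-1}=0$ for all $a$. Over a large ordered alphabet, the strictly increasing words of length $d-1$ cannot all be made nonzero, by the pigeonhole principle. Let $H$ be an inclusion-minimal set of them with this property.

A single such word can be made nonzero, so $H$ contains words $q,q'$ with different supports. Choose a letter $x$ in $q$ but not in $q'$, and a letter $y$ in $q'$. By minimality, the vectors $\mathbf 1_x$, $\mathbf 1_y$ and $\mathbf 1_x+\mathbf 1_y$ lie in $\Sigma_1(H)$. Their sum $0$ does not. So (IIb) fails. ∎

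**The two questions of [WYW1].** Let $N=\{a,b,c,0\}$, with $ab=c$ the only nonzero product. Then $\mathcal P(N)$ is finitely based [WYW1], but $\mathcal P(N\times C_2)$ is not. So finite basability need not pass from $N$ to $N\times C_2$.

A set of short words that cannot all be made nonzero in $N$ contains words $xy$ and $yz$, with the letters not necessarily distinct. Hence $N\times C_2$ satisfies (III) with $n=3$. So bounded local obstructions for all prescribed-phase instances do not suffice for a finite basis.

**Proof of Theorem 2(a).** Necessity follows from [DGV] and Lemma 4. Let $S$ be a Clifford semigroup satisfying (I). Its idempotents are central, and we may assume $|S|\ge2$.

Here $S=M$ and we take $d=2$, so an instance is a subset $H\subseteq V$. If $r\ge1$, then $\mathrm{Sol}_h(H)=\{b:b=t\text{ on }H\}$ for $h$ of type $t$. Thus (II) and (III) hold.

If an idempotent has two covers $f,f'$, the values $\{f\}$, $\{f'\}$ and $\{f,f'\}$ give a witness whenever there is an unmarked letter or a second class. Then nothing is sealed.

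If the idempotents form a chain, an unmarked letter outside $H$ yields a branch or type 0 witness. An unmarked letter in $H$ is sealed and tight on its own. So are two letters from different classes. These are therefore the only minimal sealed instances, and (IV) holds. ∎

**Proof of Theorem 2(b).** Necessity is Lemma 4. Assume that $ab\in\{a,b,1\}$ for all $a,b$. Then $S$ has at most two units, and by (a) we may assume that it has a non-unit.

Units act trivially on non-units. The non-units form a band in which $ab\in\{a,b\}$, so its components are left-zero or right-zero semigroups and form a chain. A product involving a non-unit is therefore the first, or respectively the last, of its factors in the lowest component involved.

In particular, $S$ is a finite union of groups whose idempotents form a subsemigroup. Every such semigroup has a finite basis of semigroup identities (Rasin [R]).

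Each semigroup identity $u\approx v$ of $S$ holds in $\mathcal P(S)$. Its sides have the same support, since $S$ contains a two-element semilattice. Let $h\in u(A)$.

* If $h$ lies in a left-zero component, take a factorization giving $h$. Assign $h$ to the letter supplying the first lowest factor. Assign to every other letter the element chosen at its first occurrence. This assignment gives $u$, and hence $v$, the value $h$. The right-zero case is dual.
* If $h$ is a unit, restrict all values to units. Either they are all singletons, or $v(A)$ contains both units.

The description of products also shows that
$$\{ps,\ y,\ y'\}\models pyy's,\tag{3}$$
where $p,s,y,y'$ are letters and either $p$ or $s$ may be omitted. We claim that (3) and the semigroup basis suffice.

Let $Q\models w$. Replacing each letter by a sum of new letters, one for each occurrence in $w$, reduces to the case where $w=x_1\cdots x_n$ and $Q$ uses only these letters. Let $Z$ be the closure of $Q$ under word instances of (3).

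Giving $x_i$ a non-unit value and all other letters the value 1 shows that some $q_i\in Q$ contains $x_i$. Suppose that a left-zero component has elements $a\ne b$. Give $x_i$ the value $a$, earlier letters the value 1, and later letters the value $b$. This lets us choose $q_i$ so that only earlier letters precede its first $x_i$.

Start with $q_1$, and for $i=2,\dots,n$ insert $q_i^2$ just after the first $x_{i-1}$. The result is a word $u\in Z$ of full support. If a nontrivial left-zero component exists, its first occurrences are in the same order as in $w$. Construct $u'\in Z$ dually for last occurrences.

If there are two units, the parity of $w$ is an odd sum of parities of words in $Q$; otherwise an assignment of units would separate $w$ from all of $Q$. By (3), some $v\in Z$ then has the parity of $w$. If there is one unit, take any $v\in Q$.

The word $u^2v(u')^2$ lies in $Z$. By the description of products it equals $w$ in $S$, so the semigroup basis completes the derivation. ∎

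## References

[BS] S. Burris and H. P. Sankappanavar, *A Course in Universal Algebra*, Springer, 1981.

[CE] B. Courcelle and J. Engelfriet, *Graph Structure and Monadic Second-Order Logic*, Cambridge University Press, 2012.

[D] I. Dolinka, A class of inherently nonfinitely based semirings, *Algebra Universalis* 60 (2009), 19–35.

[DGV] I. Dolinka, S. V. Gusev and M. V. Volkov, Semiring and involution identities of powers of inverse semigroups, arXiv:2309.11432.

[FV] T. Feder and M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction, *SIAM J. Comput.* 28 (1998), 57–104.

[GV] S. V. Gusev and M. V. Volkov, Semiring and involution identities of power groups, *J. Aust. Math. Soc.* 115 (2023).

[JRZ] M. Jackson, M. Ren and X. Zhao, Nonfinitely based ai-semirings with finitely based semigroup reducts, *J. Algebra* 611 (2022), 211–245.

[K] G. Kun, Constraints, MMSNP and expander relational structures, arXiv:0706.1701.

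[R] V. V. Rasin, Varieties of orthodox Clifford semigroups, *Izv. Vyssh. Uchebn. Zaved. Mat.* (1982), no. 11, 82–85.

[SG] X. Shao and Z. Gao, Nonfinitely based intervals of power semiring varieties, arXiv:2609.26019.

[WYW1] L. Wang, Q. Yin and A. Wang, Finite bases for full power semirings of finite nilpotent semigroups, arXiv:2610.01329.

[WYW2] L. Wang, Q. Yin and A. Wang, The strong nonfinite basis property of $S_7$, arXiv:2610.13980.

[YRG] M. Yue, M. Ren and Z. Gao, Explicit equational bases for the power semirings of $S_7$, arXiv:2609.19957.
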